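# Local asymptotic normality for ergodic fractional SDEs: every Hurst index, without contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local asymptotic normality (LAN) for the drift parameter of an SDE with additive fractional noise, observed continuously over a long time interval. The result holds for every Hurst index $H\ne1/2$, in every dimension, for locally Lipschitz drifts that need only be dissipative at infinity. For nonlinear drifts, LAN was known only for $H>1/4$, only under global contraction, and only in dimension one when $H<1/2$. We also prove that the maximum likelihood estimator is efficient. The main tool is a sharp covariance bound for functionals of the solution.

## 1. Introduction

Let $B$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst index $H\in(0,1)\setminus\{1/2\}$. The case $H=1/2$ is classical [10]. Let $\sigma$ be an invertible matrix and let $\Theta\subset\mathbb R^m$ be open. We observe
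$$X_t=x_0+\int_0^t b_\theta(X_s)\,ds+\sigma B_t,\qquad 0\le t\le T,\tag{1}$$
with $\theta\in\Theta$ unknown. We write $\mu^T_\theta$ for the law of the path and let $T\to\infty$.

**Previous results.** To my knowledge, the best results on LAN for (1) are the following.

- Liu, Nualart and Tindel [12] treat $H>1/2$ in any dimension. Their drifts are smooth, globally Lipschitz and *contractive*: $\langle b(x)-b(y),x-y\rangle\le-c|x-y|^2$. They pose the case $H<1/2$ as an open problem.
- Chiba [4] treats $d=1$ and $1/4<H<1/2$, assuming $-c^{-1}\le\partial_xb_\theta\le-c$. He finds the two rates $T^{-1/2}$ and $T^{H-1}$. The block of his information matrix belonging to the second rate has rank one, so the matrix is singular as soon as two coordinates have that rate. In [5] he studies an M-estimator for the same range of $H$.
- Chiba and Takabatake [6] treat all $H<1/2$ for scalar affine drifts, where $X$ is Gaussian. Using non-diagonal rate matrices, as in [2], they obtain a nonsingular information matrix and efficiency of the maximum likelihood estimator (MLE).

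**What is new.**

1. LAN holds for nonlinear drifts for all $H<1/2$, including $H\le1/4$, and in every dimension. This answers the question in [12].
2. Contraction and global Lipschitz continuity are not needed, whether $H<1/2$ or $H>1/2$. Multi-well drifts with arbitrarily high barriers are allowed.
3. For $H<1/2$, our rate matrix gives a nonsingular information matrix exactly when the functions $\partial_{\theta_i}b_\theta$ are linearly independent.
4. Under smoothness and identifiability in $\theta$, the MLE is asymptotically normal and efficient.

These results rest on a decorrelation estimate, Theorem 3. For non-contractive drifts, Hairer [7] proved algebraic convergence to equilibrium with exponent at most $1/8$, for initial conditions that may also prescribe the past of the noise. Faster convergence and variance bounds are known when the drift is semi-contractive or only slightly expanding [1, 11, 16]. Theorem 3 needs no such restriction.

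## 2. Results

Call $b:\mathbb R^d\to\mathbb R^d$ *dissipative* if it is locally Lipschitz and, for some $\kappa>0$, $N\ge1$ and $C$,
$$\langle b(x+y),x\rangle\le-\kappa|x|^2+C(1+|y|)^{2N}\qquad(x,y\in\mathbb R^d).\tag{D}$$
Taking $|x|=1$ shows that $b$ then has polynomial growth. By Young's inequality, (D) holds in each of these cases:

- $b$ has polynomial growth and $\langle b(x)-b(y),x-y\rangle\le C-c|x-y|^2$;
- $b$ has linear growth and $\langle b(x),x\rangle\le C-c|x|^2$.

Throughout, put
$$\alpha=\tfrac12-H,\qquad \iota=\mathbf 1_{\{H>1/2\}},\qquad a=\min(1,2-2H),\qquad \bar a=\max(1,2-2H),$$
$$d_H=\sqrt{\Gamma(2H+1)\sin\pi H},\qquad c_H=\frac{\Gamma(3/2-H)}{2H\,\Gamma(H+1/2)\,\Gamma(3-2H)}.$$
Fix any $p\ge1$. Let $\mathcal G$ be the Banach space of continuous $g:\mathbb R^d\to\mathbb R^d$ with finite norm
$$\|g\|_*=\sup_x\frac{|g(x)|}{(1+|x|)^p}+\iota\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|(1+|x|+|y|)^p}.$$
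The second term is absent when $H<1/2$. Fix $\theta_0\in\Theta$ and set $g_\theta=\sigma^{-1}(b_\theta-b_{\theta_0})$.

**Assumption A.** Each $b_\theta$ is dissipative, with constants that may depend on $\theta$, and $g_\theta\in\mathcal G$. There is a $d\times m$ matrix function $A$, with columns in $\mathcal G$, such that
$$\|g_{\theta_0+v}-Av\|_*=o(|v|^{\bar a})\qquad(v\to0).$$

Thus $A=\sigma^{-1}\partial_\theta b_{\theta_0}$. Since $\bar a<2$, a quadratic Taylor remainder suffices. The hypotheses of [4] and of [12] imply Assumption A.

Let $\bar X$ be the stationary limit of $X$ under $\theta_0$, given by Theorem 3, and let $\pi$ be the law of $\bar X_0$. For $g\in\mathcal G$ put $\tilde g=g-\pi(g)$. Define the spectral measure $\nu_g$ and the quadratic form $\mathcal E$ by
$$\mathbb E\,\tilde g(\bar X_t)\cdot\tilde g(\bar X_s)=\int e^{i\lambda(t-s)}\nu_g(d\lambda),\qquad \mathcal E(g)=d_H^{-2}\int|\lambda|^{2H-1}\nu_g(d\lambda).$$
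Proposition 8 shows that $\mathcal E$ is finite. Let $M=\pi(A)$, and let $\Sigma$ be the symmetric matrix with $u^\top\Sigma u=\mathcal E(Au)$.

If $H<1/2$, let $P$ be the orthogonal projection of $\mathbb R^m$ onto $\ker M$. If $H>1/2$, let $P=\mathrm{Id}$. Put $Q=\mathrm{Id}-P$ and
$$\varphi_T=T^{-1/2}P+T^{H-1}Q,\qquad I=P\Sigma P+c_H\,QM^\top MQ.$$

**Theorem 1 (LAN).** *Under Assumption A, the measures $\mu_\theta^T$ are equivalent. Under $\mu^T_{\theta_0}$, for every $u\in\mathbb R^m$,*
$$\log\frac{d\mu^T_{\theta_0+\varphi_Tu}}{d\mu^T_{\theta_0}}=u^\top\Delta_T-\tfrac12u^\top Iu+o_{\mathbb P}(1),\qquad \Delta_T\Rightarrow\mathcal N(0,I).$$
*For $H<1/2$, $I$ is positive definite if and only if the columns of $A$ are linearly independent functions. For $H>1/2$, it is positive definite if and only if they are linearly independent modulo constant functions.*

**Theorem 2 (MLE).** *Suppose that Assumption A holds, that $I$ is positive definite, and that $\theta\mapsto g_\theta\in\mathcal G$ is of class $C^{\lfloor m/2\rfloor+2}$. Let $\Theta_1\subset\Theta$ be compact and convex, with $\theta_0$ in its interior. For $\theta\in\Theta_1\setminus\{\theta_0\}$, assume that $g_\theta\not\equiv0$ if $H<1/2$, and that $g_\theta$ is not constant if $H>1/2$.*

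*Then the likelihood has a version that is continuous on $\Theta_1$. Under $\theta_0$, every measurable maximizer $\hat\theta_T$ over $\Theta_1$ satisfies*
$$\varphi_T^{-1}(\hat\theta_T-\theta_0)=I^{-1}\Delta_T+o_{\mathbb P}(1)\Rightarrow\mathcal N(0,I^{-1}).$$

By Le Cam's third lemma, this expansion makes $\hat\theta_T$ regular, and it attains the bound in Hájek's convolution theorem.

For example, let $d=1$ and $b_\theta(x)=\theta_1+\theta_2x-\theta_3x^3$ with $\theta_3>0$. Both theorems apply for every $H<1/2$ and every $\sigma\ne0$. One direction has rate $T^{H-1}$ and two have rate $T^{-1/2}$.

Below, $\|\cdot\|$ is the supremum norm of a path and $\|\cdot\|_2$ is the norm of $L^2(\mathbb P)$. Constants $C,c>0$ may change from line to line.

**Theorem 3 (decorrelation).** *Let $X$ solve (1) with a dissipative drift $b$. There is a continuous stationary process $\bar X$, whose law does not depend on $x_0$ and whose marginal $\pi$ has full support, with the following property. For all $\ell,q\in\mathbb N$ there are $C,c>0$ such that*
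$$|\mathbb EF(X_{t+\cdot})-\mathbb EF(\bar X)|\le Ce^{-ct^a},\tag{2}$$
$$|\operatorname{Cov}(F(X_{s+\cdot}),G(X_{t+\cdot}))|\le C(1+|t-s|)^{2H-2}\tag{3}$$
*for all $s,t\ge0$ and all measurable $F,G:C([0,\ell];\mathbb R^d)\to\mathbb R$ with $|F(w)|,|G(w)|\le(1+\|w\|)^q$.*

The exponent in (3) is optimal, since the fractional Ornstein–Uhlenbeck process attains it [3].

## 3. Proof of Theorem 3

We write $B$ as the sum of a Gaussian process $Z$ and independent random bumps, one on each unit interval. Given $Z$, the solution at integer times is a Markov chain in a random environment (compare [13]). We show that this chain forgets its past quickly. The long-range dependence is then carried by $Z$ alone, where Gaussian theory controls it.

We take $B$ two-sided and write $X^{s,x}$ for the solution started from $x$ at time $s$.

### 3.1. One step of the dynamics

For $w\in C([0,1];\mathbb R^d)$, let $y^{x,w}$ solve $\dot y_t=b(y_t+w_t)$ with $y_0=x$. Put $\Phi(x,w)=y^{x,w}_1+w_1$, so that
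$$X_{t+1}=\Phi\big(X_t,\sigma(B_{t+\cdot}-B_t)\big).$$
Applying (D) to $\frac d{dt}|y_t|^2$ gives global existence and
$$|y_t^{x,w}|+|w_t|\le e^{-\kappa t}|x|+C_0(1+\|w\|)^N\qquad(0\le t\le1).\tag{4}$$
Iterating (4) and using Minkowski's inequality gives, for all $q\geq1$,
$$\sup_{t\ge s}\ \mathbb E\sup_{r\in[t,t+1]}|X^{s,x}_r|^q\le C_q(1+|x|)^q.\tag{5}$$

A *bump* is a function $\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$. For a bump $\psi$, a number $\varepsilon\in(0,1]$ and a path $z$, define the Markov kernel
$$\Pi_z(x,\cdot)=\operatorname{Law}\Phi(x,z+\varepsilon\sigma\xi\psi),\qquad \xi\sim\mathcal N(0,\mathrm{Id}_d).$$
Although $\psi(1)=0$, a suitable bump spreads the endpoint of the solution over a ball.

**Lemma 4.** *For every $R>0$ there is a bump $\psi$ with the following property. For every $\varepsilon\in(0,1]$ there is $\delta>0$ such that*
$$\Pi_z(x,\cdot)\ge\delta\,\mathcal U_R\qquad\text{whenever }|x|\le R\text{ and }\|z\|\le R,$$
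*where $\mathcal U_R$ is the uniform law on the ball $\{|y|\le R\}$.*

*Proof.* Put $K=R+C_0(1+R)^N$ and $r=(K+R+1)/(1-e^{-\kappa})$. By (4), local Lipschitz continuity and Gronwall's lemma, there is $C_R$ such that
$$|y_1^{x,w}-y_1^{x,w'}|\le C_R\int_0^1|w_t-w_t'|\,dt$$
for $|x|\le R$ and $\|w\|,\|w'\|\le R+r$. Choose a bump with $C_R\,r\int_0^1(1-\psi)\le1$.

Fix $x,z$ as in the statement. The map
$$\Psi(v)=\Phi(x,z+v\psi)=y_1^{x,z+v\psi}+z_1$$
is $C_R$-Lipschitz on $\{|v|\le r\}$. For a constant shift of the path we have the identity $y^{x,z+v}+v=y^{x+v,z}$. By the choice of $\psi$, it follows that $|\Psi(v)+v-\Phi(x+v,z)|\le1$. Then (4) gives
$$|\Psi(v)+v|\le e^{-\kappa}r+K+1=r-R.$$
So for $|y|\le R$, the map $v\mapsto\Psi(v)+v-y$ sends $\{|v|\le r\}$ into itself. By Brouwer's theorem it has a fixed point, and there $\Psi(v)=y$.

A $C_R$-Lipschitz map increases Lebesgue measure by a factor of at most $C_R^d$. Hence, for Borel $E\subset\{|y|\le R\}$,
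$$\operatorname{Leb}\{|v|\le r:\Psi(v)\in E\}\ge C_R^{-d}\operatorname{Leb}(E).$$
The density of $\varepsilon\sigma\xi$ is bounded below on $\{|v|\le r\}$, which completes the proof. ∎

### 3.2. Splitting the noise

For a compactly supported real step function $h$, the spectral representation of fBm gives
$$|h|_H^2:=\operatorname{Var}\int h\,dB^1=\frac{d_H^2}{2\pi}\int|\hat h(\lambda)|^2|\lambda|^{1-2H}d\lambda.$$

**Lemma 5.** *For every bump $\psi$ there is $\varepsilon\in(0,1]$ such that fBm can be realized as*
$$B_t=Z_t+\varepsilon\sum_{n\in\mathbb Z}\xi_n\psi(t-n).$$
*Here the $\xi_n$ are i.i.d. $\mathcal N(0,\mathrm{Id}_d)$, and $Z$ is a continuous centred Gaussian process independent of them. The components of $Z$ are i.i.d. and satisfy*
$$\tfrac12|h|_H^2\le\operatorname{Var}\int h\,dZ^1\le|h|_H^2.$$

*Proof.* Let $h_n=\int h(t)\psi'(t-n)\,dt$ and $\phi=\sum_nh_n\psi(\cdot-n)$. Use Parseval's identity, Cauchy–Schwarz, the bound $|\lambda|^{1+2H}\le1+\lambda^4$, and the disjointness of the supports of the translates of $\psi$. This gives
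$$\sum_nh_n^2=\int h\phi'\le C|h|_H\Big(\int\phi^2+(\phi'')^2\Big)^{1/2}=C_\psi|h|_H\Big(\sum_nh_n^2\Big)^{1/2}.$$
Choose $\varepsilon$ with $\varepsilon^2C_\psi^2\le1/2$. The quadratic form $|h|_H^2-\varepsilon^2\sum_n h_n^2$ then lies between $\frac12|h|_H^2$ and $|h|_H^2$. It is therefore the variance form of a centred Gaussian process $Z^1$ with $Z^1_0=0$. Kolmogorov's criterion gives a continuous version. Adding the independent bumps restores the covariance of fBm. ∎

For such a splitting, put $\zeta_n=\sigma(Z_{n+t}-Z_n)_{t\in[0,1]}$. Also put
$$\eta=1+\mathbb E\sup_{t\in[0,1]}|\sigma B_t|.$$
This constant does not depend on $\psi$ or $\varepsilon$.

**Lemma 6.** *(a) Let $n,n'$ and $l\ge1$ be integers. Let $U,U'\in L^2$ be functions of $(\zeta_i)_{n-l\le i<n+l}$ and $(\zeta_i)_{n'-l\le i<n'+l}$ respectively. Then*
$$|\operatorname{Cov}(U,U')|\le C\Big(\frac l{1+|n-n'|}\Big)^{2-2H}\|U\|_2\|U'\|_2.$$
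*(b) For all integers $n$ and $L\ge0$,*
$$\mathbb P\Big(\sum_{i=n-L}^{n-1}\|\zeta_i\|>\eta L\Big)\le e^{-cL^a}.$$

*Proof.* (a) We first prove an estimate for fBm of the type studied by Norros and Saksman [14]. If $h,h'$ are supported in intervals of length $2l$ whose centres are at distance $D\ge5l$, then
$$|\langle h,h'\rangle_H|\le C(l/D)^{2-2H}|h|_H|h'|_H.\tag{6}$$
By self-similarity we may take $l=1$. After translating both functions to $[-1,1]$, the original inner product equals
$$H(2H-1)\iint h(s)h'(t)\,\chi(s)\chi(t)(D+t-s)^{2H-2}\,ds\,dt,$$
where $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. The kernel and its derivatives up to order four are $O(D^{2H-2})$. So its Fourier transform is bounded by $CD^{2H-2}(1+\lambda_1^2)^{-1}(1+\lambda_2^2)^{-1}$. Now (6) follows from Parseval's identity and the Cauchy–Schwarz bound $\int|\hat h|(1+\lambda^2)^{-1}d\lambda\le C|h|_H$.

Claim (a) is trivial if $|n-n'|<5l$. Otherwise the two windows share no bump, so the increments of $Z$ in them have the same cross-covariances as those of $B$. By (6) and Lemma 5, linear functionals of the two windows have correlation at most $C(l/|n-n'|)^{2-2H}$.

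The Kolmogorov–Rozanov theorem [9, Theorem 10.11] states that the maximal correlation between the $\sigma$-fields generated by two jointly Gaussian families equals the maximal correlation between their linear spans. This proves (a).

(b) By Jensen's inequality, $\mathbb E\|\zeta_i\|\le\eta-1$. The sum in (b) is the supremum of the centred Gaussian variables $\sum_iu_i\cdot\zeta_i(t_i)$ over $|u_i|\le1$ and $t_i\in[0,1]$. By (a), their variances are at most
$$C\sum_{i,j}(1+|i-j|)^{2H-2}\le CL^{2-a}.$$
The Borell–TIS inequality bounds the probability of exceeding the mean by $L$ by $\exp(-L^2/(2CL^{2-a}))$. ∎

### 3.3. Conditional loss of memory

We adapt the weighted-distance argument of Hairer and Mattingly [8]. Let $V(x)=|x|^{1/N}$ and $\gamma=e^{-\kappa/N}$. By (4),
$$\Pi_zV\le\gamma V+C_1(1+\|z\|),$$
where $C_1$ does not depend on $\psi$ or $\varepsilon$. We can therefore choose constants in the following order. First set
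$$J=4C_1(1+\eta)+2,\qquad S_0=\frac{2J}{1-\gamma},\qquad R=\max(S_0^N,2\eta).$$
Then take $\psi$ from Lemma 4, $\varepsilon$ from Lemma 5, and $\delta$ from Lemma 4. Finally set
$$\beta=J^{-1}\min\big(\delta,\tfrac{1-\gamma}2\big),\qquad\rho(x,y)=\mathbf 1_{\{x\ne y\}}\big(1+\beta V(x)+\beta V(y)\big).$$

Let $(x',y')$ be a maximal coupling of $\Pi_z(x,\cdot)$ and $\Pi_z(y,\cdot)$. We claim that
$$\mathbb E\rho(x',y')\le\exp\Big(2\beta C_1(1+\|z\|)-\beta J\,\mathbf 1_{\{\|z\|\le2\eta\}}\Big)\rho(x,y).\tag{7}$$
This is clear for $x=y$. For $x\ne y$, put $S=V(x)+V(y)$. Then
$$\mathbb E\rho(x',y')\le\mathbb P(x'\ne y')+\beta\gamma S+2\beta C_1(1+\|z\|).$$
The first two terms sum to at most $\rho(x,y)=1+\beta S$. If $\|z\|\le2\eta$, Lemma 4 bounds their sum by
$$1-\delta\mathbf 1_{\{S\le S_0\}}+\beta\gamma S\le(1-\beta J)(1+\beta S).$$
To check this inequality, note that $\beta^2JS\le\beta(1-\gamma)S/2$, that $\beta J\le\delta$, and that $\beta J\le\beta(1-\gamma)S/2$ when $S>S_0$. Since $\rho(x,y)\ge1$, (7) follows.

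Let $\mathcal F_n$ be the $\sigma$-field generated by the whole process $Z$ and by $(\xi_i)_{i<n}$. For $F$ as in Theorem 3 and integers $n$ and $L\ge0$, put
$$F_{n,L}=\mathbb E\big[F(X^{n-L,x_0}_{n+\cdot})\,\big|\,Z\big].$$
This is a function of $\zeta_{n-L},\dots,\zeta_{n+\ell-1}$ only.

**Lemma 7.** *For each $x$, uniformly in $F$, $n$, $L$ and real $s\le n-L$,*
$$\big\|\mathbb E[F(X^{s,x}_{n+\cdot})\mid\mathcal F_{n-L}]-F_{n,L}\big\|_2\le Ce^{-cL^a}.$$

*Proof.* Given $\mathcal F_{n-L}$, both $X^{s,x}$ and $X^{n-L,x_0}$, sampled at integer times $i\ge n-L$, are Markov chains with kernels $\Pi_{\zeta_i}$. Couple them maximally at each step up to time $n$, and use the same $\xi_i$ afterwards.

Suppose that $\sum_{i=n-L}^{n-1}\|\zeta_i\|\le\eta L$. Then at least $L/2$ of these indices satisfy $\|\zeta_i\|\le2\eta$. The product of the factors in (7) is therefore at most
$$\exp\big(\beta L(2C_1(1+\eta)-J/2)\big)=e^{-\beta L}.$$
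Let $\nu,\nu'$ be the conditional laws of the two paths on $[n,n+\ell]$, and let $\mathsf d\le1$ be their total variation distance. Lemma 6(b) and (5) give
$$\mathbb E\,\mathsf d\le e^{-cL^a}+e^{-\beta L}\,\mathbb E\rho(X^{s,x}_{n-L},x_0)\le Ce^{-cL^a}.$$
By Cauchy–Schwarz, $|\nu(F)-\nu'(F)|^2\le2\mathsf d\,(\nu(F^2)+\nu'(F^2))$. Take expectations, and use Cauchy–Schwarz again together with (5). ∎

### 3.4. End of the proof

*Convergence.* The process $X_{t+\cdot}$ has the law of $(X^{-t,x_0}_r)_{r\ge0}$. Lemma 7 with $n=0$ gives
$$|\mathbb EF(X_{t+\cdot})-\mathbb EF_{0,L}|\le Ce^{-cL^a}\qquad\text{for all real }t\ge L.$$
So the laws of $X_{t+\cdot}$ on $[0,\ell]$ are Cauchy in total variation. Their limits are consistent in $\ell$ and invariant under time shifts, and so define a stationary process $\bar X$. Since Lemma 7 allows any $x$, the limit does not depend on the starting point. Taking $L=\lfloor t\rfloor$ gives (2) for bounded $F$ in the stated class. Truncation and (5) extend it to the whole class.

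*Support.* Apply Lemmas 4 and 5 with any large $R$. Since $\xi_n$ is independent of $(X_n,\zeta_n)$, Markov's inequality gives
$$\operatorname{Law}(X_{n+1})\ge\mathbb P(|X_n|\le R,\ \|\zeta_n\|\le R)\,\delta\,\mathcal U_R\ge\tfrac\delta2\,\mathcal U_R$$
for all $n\geq0$. Letting $n\to\infty$ shows that $\pi$ has full support.

*Covariance.* After increasing $\ell$ by one, we may assume that $s=n$ and $t=n'$ are integers. By symmetry and (5), we may also assume $D=n'-n\ge2\ell$. Put $L=D-\ell\ge D/2$.

The variable $F(X_{n+\cdot})$ is $\mathcal F_{n'-L}$-measurable, and its conditional expectation given $Z$ is $F_{n,n}$. Hence Lemma 7, applied to $G$, gives
$$\operatorname{Cov}(F(X_{n+\cdot}),G(X_{n'+\cdot}))=\operatorname{Cov}(F_{n,n},G_{n',L})+O(e^{-cL^a}).$$
Set $F_{n,-1}=G_{n',-1}=0$. Conditioning Lemma 7 on $Z$, and using (5) for $j=0$, gives
$$\|F_{n,j}-F_{n,j-1}\|_2\le Ce^{-cj^a}\qquad(j\ge0),$$
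and likewise for $G$. Expand $F_{n,n}$ and $G_{n',L}$ as telescoping sums, and apply Lemma 6(a) to each pair of terms:
$$|\operatorname{Cov}(F_{n,n},G_{n',L})|\le C\sum_{i,j\ge0}\Big(\frac{\ell+i+j}D\Big)^{2-2H}e^{-ci^a-cj^a}\le CD^{2H-2}.$$
This proves (3). ∎

We record a consequence of (2) and (3):
$$\text{if }\mathbb EF(\bar X)=0,\text{ then }\ |\mathbb E F(X_{s+\cdot})F(X_{t+\cdot})|\le C(1+|t-s|)^{2H-2}.\tag{8}$$

## 4. The likelihood and the observed information

From now on, $X$ solves (1) with $\theta=\theta_0$, and $\|\cdot\|_T$ is the norm of $L^2[0,T]$.

### 4.1. The likelihood

Let $f$ be continuous, and Hölder of order greater than $H-1/2$ if $H>1/2$. Define
$$\mathcal Kf(t)=\iota\,k(t)f(t)+\frac1{d_H\Gamma(\alpha)}\int_0^tr^{\alpha-1}\Big(1-\frac rt\Big)^\alpha\big(f(t-r)-\iota f(t)\big)\,dr,\tag{9}$$
where
$$k(t)=\frac{\Gamma(1+\alpha)}{d_H\Gamma(1+2\alpha)}\,t^\alpha.$$
This is the usual operator $d_H^{-1}t^{-\alpha}I_{0+}^{\alpha}(s^\alpha f)$, where the fractional integral $I^\alpha_{0+}$ is read as a derivative for $\alpha<0$. In both cases $\mathcal K1=k$ and $\|k\|_T^2=c_HT^{2-2H}$.

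We use the standard Volterra representation [15]. There are a deterministic kernel $K_H$ and a Brownian motion $W$, generating the same filtration as $(B_t)_{t\ge0}$, such that
$$B_t=\int_0^tK_H(t,s)\,dW_s,\qquad\int_0^tK_H(t,s)\,\mathcal Kf(s)\,ds=\int_0^tf(s)\,ds.$$
For $g\in\mathcal G$, put $Y[g]=\mathcal K(g(X))$, and apply this columnwise to matrix functions. We claim that
$$\Lambda_T(\theta):=\log\frac{d\mu^T_\theta}{d\mu^T_{\theta_0}}(X)=\int_0^TY[g_\theta]\cdot dW-\tfrac12\|Y[g_\theta]\|_T^2.\tag{10}$$

To see this, let $\tau_n$ be the first time at which $\int_0^t|Y[g_\theta]|^2$ reaches $n$. It is a non-anticipating functional of the path. Apply Girsanov's theorem to the stopped integrand. Under the new measure, $X$ coincides up to $\tau_n\wedge T$ with a solution of (1) with parameter $\theta$. By pathwise uniqueness, (10) gives the density on $\{\tau_n>T\}$.

For every path that is Hölder of all orders below $H$, (9) is square integrable on $[0,T]$. So the events $\{\tau_n>T\}$ increase to a set of full measure under both laws. This proves (10), and with it the equivalence of the measures.

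### 4.2. The observed information

Put $e_T=k/\|k\|_T$.

**Proposition 8.** *For $g\in\mathcal G$ and $T\ge1$:*

1. *$\mathbb E\|Y[\tilde g]\|_T^2\le CT\|g\|_*^2$.*
2. *$T^{-1}\|Y[\tilde g]\|_T^2\to\mathcal E(g)$ in $L^1$. In particular, $\mathcal E(g)\le C\|g\|_*^2$.*
3. *$T^{-1/2}\int_0^Te_T\,Y[\tilde g]\,dt\to0$ in $L^2$.*
4. *$\mathcal E(g)=0$ if and only if $g$ is constant.*

*Proof.* Assume $\|g\|_*\le1$. Write $f_t=\tilde g(X_t)$ and $Y=Y[\tilde g]$. For $\ell\in\mathbb N$, define the finite-memory approximation
$$Y_t^\ell=\frac{\mathbf 1_{\{t\ge\ell\}}}{d_H\Gamma(\alpha)}\int_{1/\ell}^\ell r^{\alpha-1}(f_{t-r}-\iota f_t)\,dr.$$

*Step 1: approximation.* We show that, for some $\epsilon_\ell\to0$,
$$\|Y_t\|_2\le C(1+\iota t^\alpha),\qquad\limsup_{t\to\infty}\|Y_t-Y_t^\ell\|_2\le\epsilon_\ell.\tag{11}$$
As $t\to\infty$, the factor $(1-r/t)^\alpha$ tends to $1$ uniformly on $[1/\ell,\ell]$. So it suffices to bound the other parts of (9). The same bounds with $\ell=1$ give the first inequality.

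Let $H<1/2$. Then the right side of (8) is integrable in $t-s$. Minkowski's and Young's inequalities give, for deterministic $\phi$,
$$\Big\|\int_0^t\phi(r)f_{t-r}\,dr\Big\|_2\le C\min\big(\|\phi\|_{L^1},\|\phi\|_{L^2}\big).$$
We have $0\le(1-r/t)^\alpha\le1$. By the $L^1$ bound, the range $r<1/\ell$ contributes at most $C\ell^{-\alpha}$. By the $L^2$ bound, the range $r>\ell$ contributes at most
$$C\Big(\int_\ell^\infty r^{-1-2H}dr\Big)^{1/2}\le C\ell^{-H}.$$

Let $H>1/2$, so that $-1/2<\alpha<0$. By (1), (5) and the definition of $\|\cdot\|_*$,
$$\|f_{t-r}-f_t\|_2\le C\min(r^H,1).$$
The term $k(t)f_t$ and the range $r>t/2$ contribute at most $Ct^\alpha$. For $r\le t/2$, the factor $(1-r/t)^\alpha$ is at most $2$. There the ranges $r<1/\ell$ and $r>\ell$ contribute at most $C\ell^{-1/2}$ and $C\ell^\alpha$.

This proves (11). Integrating in $t$ gives part 1 and
$$\limsup_{T\to\infty}T^{-1}\mathbb E\|Y-Y^\ell\|_T^2\le\epsilon_\ell^2.\tag{12}$$

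*Step 2: limits for fixed $\ell$.* For $t\ge\ell$ we have $Y^\ell_t=F^\ell(X_{t-\ell+\cdot})$, where $F^\ell$ is a polynomially bounded functional on $C([0,\ell];\mathbb R^d)$ with $\mathbb EF^\ell(\bar X)=0$. Theorem 3, applied to $|F^\ell|^2$, gives
$$T^{-1}\|Y^\ell\|_T^2\to\mathcal E_\ell:=\mathbb E|F^\ell(\bar X)|^2\quad\text{in }L^2.\tag{13}$$
By (8), Young's inequality and $\|e_T\|_T=1$,
$$\mathbb E\Big|T^{-1/2}\int_0^Te_TY^\ell\,dt\Big|^2\le\frac{C_\ell}T\int_0^T(1+r)^{2H-2}dr\to0.$$
Together with (12) and Cauchy–Schwarz, this proves part 3.

*Step 3: identification of the limit.* By (2) and (3), the covariance function of $g(\bar X)$ tends to zero. Hence $\nu_g(\{0\})=0$. The definition of $\nu_g$ gives
$$\mathcal E_\ell=d_H^{-2}\int|m_\ell|^2\,d\nu_g,\qquad m_\ell(\lambda)=\frac1{\Gamma(\alpha)}\int_{1/\ell}^\ell r^{\alpha-1}(e^{-i\lambda r}-\iota)\,dr.$$
Recall the convergent improper integral
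$$\int_0^\infty r^{\alpha-1}(e^{\mp ir}-\iota)\,dr=\Gamma(\alpha)e^{\mp i\pi\alpha/2}.$$
Rescaling $r$ shows that $|m_\ell(\lambda)|\le C|\lambda|^{-\alpha}$ and $|m_\ell(\lambda)|\to|\lambda|^{-\alpha}$ for $\lambda\ne0$.

The numbers $\mathcal E_\ell$ are bounded, by part 1, (12) and (13). Fatou's lemma therefore gives $\mathcal E(g)<\infty$, and dominated convergence then gives $\mathcal E_\ell\to\mathcal E(g)$. By (12), (13) and the triangle inequality, $T^{-1/2}\|Y\|_T\to\mathcal E(g)^{1/2}$ in $L^2$. This proves part 2.

Finally, since $\nu_g(\{0\})=0$, we have $\mathcal E(g)=0$ exactly when $\nu_g=0$, that is, when $\tilde g=0$ $\pi$-almost everywhere. As $g$ is continuous and $\pi$ has full support, part 4 follows. ∎

## 5. Proof of Theorem 1

For $g\in\mathcal G$ we have $Y[g]=Y[\tilde g]+k\,\pi(g)$. Put $\tilde A=A-M$. Then
$$Y[A\varphi_Tu]=T^{-1/2}Y[\tilde APu]+\sqrt{c_H}\,e_T\,MQu+r_T.\tag{14}$$
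If $H<1/2$, then $MP=0$ and $r_T=T^{H-1}Y[\tilde AQu]$. If $H>1/2$, then $Q=0$ and $r_T=T^{-1/2}k\,Mu$. In both cases $\mathbb E\|r_T\|_T^2=O(T^{-|1-2H|})$. Parts 2 and 3 of Proposition 8 now give
$$\|Y[A\varphi_Tu]\|_T^2\to\mathcal E(APu)+c_H|MQu|^2=u^\top Iu\quad\text{in }L^1.\tag{15}$$

Define
$$\Delta_T=\varphi_T\int_0^TY[A]^\top dW.$$
The central limit theorem for stochastic integrals [10, Chapter 1] states that, for progressively measurable $h_T$, the convergence $\|h_T\|_T^2\to s^2$ in probability to a constant implies $\int_0^Th_T\cdot dW\Rightarrow\mathcal N(0,s^2)$. With (15) and the Cramér–Wold device, this gives $\Delta_T\Rightarrow\mathcal N(0,I)$.

For the remainder, part 1 of Proposition 8 and the value of $\|k\|_T$ give
$$\mathbb E\|Y[g]\|_T^2\le CT^{\bar a}\|g\|_*^2.$$
Since $|\varphi_Tu|\le T^{-1/2}|u|$, Assumption A yields
$$\mathbb E\big\|Y[g_{\theta_0+\varphi_Tu}-A\varphi_Tu]\big\|_T^2\le CT^{\bar a}\,o(T^{-\bar a})\to0.$$
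Insert this in (10). Itô's isometry, Cauchy–Schwarz and (15) give the LAN expansion.

By (15) and part 4 of Proposition 8, $u^\top Iu=0$ exactly when $MQu=0$ and $APu$ is constant. For $H>1/2$, this says that $Au$ is constant. For $H<1/2$, it says that $u\in\ker M$ and that $Au$ equals its mean $Mu=0$, which is equivalent to $Au\equiv0$. ∎

## 6. Proof of Theorem 2

**Step 1: an exact decomposition.** For $\theta\in\Theta_1$, put $v=\theta-\theta_0$. Then $g_\theta=A_\theta v$, where
$$A_\theta=\int_0^1\partial_\theta g_{\theta_0+sv}\,ds,\qquad A_{\theta_0}=A.$$
The map $\theta\mapsto A_\theta$ is of class $C^j$ with $j=\lfloor m/2\rfloor+1$. Define $M_\theta$, $\tilde A_\theta$ and $\Sigma_\theta$ from $A_\theta$ as before. Then $M_\theta$ is Lipschitz in $\theta$, and $\Sigma_\theta$ is continuous by part 2 of Proposition 8.

Set $U_T(\theta)=T^{-1/2}Y[\tilde A_\theta]$ and
$$S_T=\int_0^TU_T^\top dW,\qquad G_T=\int_0^TU_T^\top U_T\,dt,\qquad R_T=\int_0^Te_TU_T\,dt,\qquad \Xi_T=\int_0^Te_T\,dW.$$
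The vector $\Xi_T$ is standard normal. With $y=\sqrt T\,v$ and $z=\|k\|_TM_\theta v$, we have $Y[g_\theta]=U_T(\theta)y+e_Tz$. So (10) becomes
$$\Lambda_T(\theta)=y\cdot S_T(\theta)+z\cdot\Xi_T-\tfrac12\big[y^\top G_T(\theta)y+2z^\top R_T(\theta)y+|z|^2\big].\tag{16}$$

**Step 2: uniformity in $\theta$.** View $U_T$ as a function of $\theta$ with values in $L^2[0,T]$. By part 1 of Proposition 8 and Itô's isometry, the Sobolev $W^{j,2}$ norms of $U_T$ and $S_T$ on the interior of $\Theta_1$ have second moments bounded uniformly in $T\ge1$.

Since $j-m/2\ge1/2$, the space $W^{j,2}$ embeds in the Hölder space $C^{1/4}(\Theta_1)$. The embedding extends to Hilbert-valued functions by summing over an orthonormal basis. So $U_T$ and $S_T$ have versions whose $C^{1/4}$ norms are $O_{\mathbb P}(1)$. In particular, (16) gives a continuous version of the likelihood.

This equicontinuity, with parts 2 and 3 of Proposition 8 and polarization, gives
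$$\sup_{\theta\in\Theta_1}\big(|G_T(\theta)-\Sigma_\theta|+|R_T(\theta)|\big)=o_{\mathbb P}(1),\qquad\sup_{\theta\in\Theta_1}|S_T(\theta)|=O_{\mathbb P}(1).\tag{17}$$

**Step 3: the rate.** There is $c>0$ such that
$$v^\top\Sigma_\theta v+(1-\iota)|M_\theta v|^2\ge c|v|^2\qquad(\theta\in\Theta_1).$$
Near $\theta_0$ this holds by continuity, since $\Sigma+(1-\iota)M^\top M$ is positive definite by the criterion in Theorem 1. Away from $\theta_0$ it holds by compactness. Indeed, the left side equals $\mathcal E(g_\theta)+(1-\iota)|\pi(g_\theta)|^2$, which is positive by identifiability and part 4 of Proposition 8.

If $H<1/2$, then $\|k\|_T^2\ge2T$ for large $T$. So in both cases $y^\top\Sigma_\theta y+\frac12|z|^2\ge c|y|^2$ for large $T$. By (17), with probability tending to one, the bracket in (16) is at least $c'(|y|^2+|z|^2)$ for all $\theta\in\Theta_1$, where $c'>0$ is a constant.

Since $\Lambda_T(\hat\theta_T)\ge\Lambda_T(\theta_0)=0$, it follows that $|y|+|z|=O_{\mathbb P}(1)$ at $\theta=\hat\theta_T$. Moreover,
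$$\big|z-\|k\|_TMv\big|\le CT^{1-H}|v|^2=CT^{-H}|y|^2.\tag{18}$$
For $H<1/2$, we have $Mv=MQv$, and $M$ is injective on the range of $Q$. For $H>1/2$, we have $Q=0$. In both cases we conclude that
$$\hat u_T:=\varphi_T^{-1}(\hat\theta_T-\theta_0)=O_{\mathbb P}(1).$$

**Step 4: the limit.** Take $v=\varphi_Tu$. Uniformly for bounded $u$, we have $y\to Pu$ and, by (18), $z\to\sqrt{c_H}MQu$. By (14),
$$\Delta_T=PS_T(\theta_0)+\sqrt{c_H}\,QM^\top\Xi_T+o_{\mathbb P}(1).$$
Thus (16), (17) and the Hölder bound on $S_T$ give
$$\Lambda_T(\theta_0+\varphi_Tu)=u^\top\Delta_T-\tfrac12u^\top Iu+o_{\mathbb P}(1),$$
uniformly on bounded sets of $u$.

Both $\hat u_T$ and $I^{-1}\Delta_T$ are tight, and $\theta_0+\varphi_TI^{-1}\Delta_T\in\Theta_1$ with probability tending to one. Comparing the likelihood at these two points gives
$$(\hat u_T-I^{-1}\Delta_T)^\top I\,(\hat u_T-I^{-1}\Delta_T)\le o_{\mathbb P}(1).$$
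Since $I$ is positive definite, the theorem follows. ∎

## References

1. C. Amorino, E. Nualart, F. Panloup, J. Sieber, *Fast convergence rates for estimating the stationary density in SDEs driven by a fractional Brownian motion with semi-contractive drift*, arXiv:2408.15904.
2. A. Brouste, M. Fukasawa, *Local asymptotic normality property for fractional Gaussian noise under high-frequency observations*, Ann. Statist. 46 (2018), 2045–2061.
3. P. Cheridito, H. Kawaguchi, M. Maejima, *Fractional Ornstein–Uhlenbeck processes*, Electron. J. Probab. 8 (2003).
4. K. Chiba, *LAN property for stochastic differential equations driven by fractional Brownian motion of Hurst parameter $H\in(1/4,1/2)$*, arXiv:1804.04108.
5. K. Chiba, *An M-estimator for stochastic differential equations driven by fractional Brownian motion with small Hurst parameter*, Stat. Inference Stoch. Process. 23 (2020), 319–353.
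6. K. Chiba, T. Takabatake, *Asymptotically efficient estimation of ergodic rough fractional Ornstein–Uhlenbeck process under continuous observations*, arXiv:2204.03271.
7. M. Hairer, *Ergodicity of stochastic differential equations driven by fractional Brownian motion*, Ann. Probab. 33 (2005), 703–758.
8. M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. 63 (2011), 109–117.
9. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
10. Yu. A. Kutoyants, *Statistical Inference for Ergodic Diffusion Processes*, Springer, 2004.
11. X.-M. Li, J. Sieber, *Slow-fast systems with fractional environment and dynamics*, Ann. Appl. Probab. 32 (2022).
12. Y. Liu, E. Nualart, S. Tindel, *LAN property for stochastic differential equations with additive fractional noise and continuous time observation*, Stochastic Process. Appl. 129 (2019), 2880–2902.
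13. A. Lovas, M. Rásonyi, *Markov chains in random environment with applications in queuing theory and machine learning*, Stochastic Process. Appl. 137 (2021).
14. I. Norros, E. Saksman, *Local independence of fractional Brownian motion*, Stochastic Process. Appl. 119 (2009).
15. D. Nualart, Y. Ouknine, *Regularization of differential equations by fractional noise*, Stochastic Process. Appl. 102 (2002), 103–116.
16. F. Panloup, A. Richard, *Sub-exponential convergence to equilibrium for Gaussian driven stochastic differential equations with semi-contractive drift*, arXiv:1804.01348.
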